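\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CM}{\overline{\mathcal M}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PP}{\mathfrak P}
\newcommand{\WW}{\mathfrak W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\IH}{\mathbf H}
\newcommand{\Ih}{\mathbf h}
\newcommand{\II}{\mathbf I}
\newcommand{\IP}{\mathbb P}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IF}{\mathbb F}
\newcommand{\del}{\partial}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
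\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[The integrability problem in symplectic field theory]{The integrability problem in the symplectic field theory of circle bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the integrability problem of symplectic field theory for the circle bundle $V$ of a nef line bundle over a smooth projective variety $M$. We first extend Bourgeois' formula to all genera: the Hamiltonians of $V$ are obtained from the quantum double ramification hierarchy of $M$ by a shift of the fields. We then show that they form a complete system, classically or in all genera, exactly when the primary vector fields of contact homology generate all vector fields under the Nijenhuis operator. This holds if and only if one explicit bilinear form on a finite dimensional space is nondegenerate. The system of $S^1\times M$ is always complete, with no semisimplicity assumption. In the contact case completeness is exceptional. It forces $M$ to be covered by lines, it singles out the standard sphere among the rational homology spheres of this type, and it holds for the unit cotangent bundle of $S^n$ exactly when $n$ is odd.
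\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Integrable hierarchies entered curve counting with Witten's conjecture, and their role was made into a general theory by Dubrovin and Zhang \cite{DZ}. The symplectic field theory (SFT) of Eliashberg, Givental and Hofer \cite{EGH} gives a geometric reason for their presence. It attaches a Weyl algebra to a manifold $V$ with a stable Hamiltonian structure. The descendants of cohomology classes of $V$ give infinitely many Hamiltonians, which commute because of the master equation \cite{E,F}. Curves of genus $0$ give the classical limit.

Commutativity is one half of Liouville's definition of an integrable system. The other half is \emph{completeness}: there must be as many Hamiltonians as degrees of freedom. The master equation says nothing about this. In \cite{R}, Rossi introduced a Nijenhuis operator $N$ in contact homology which produces descendants from primaries. He proposed it as a first approach to this integrability problem, and to the question of how completeness depends on the symplectic topology of $V$. In this paper we answer both questions for circle bundles, including the products $S^1\times M$ and the prequantization spaces of polarized manifolds.

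Let $M$ be a smooth projective variety, $L$ a nef line bundle with $\ell=c_1(L)$, and $V$ its unit circle bundle. The SFT variables form a loop $u(w)=t+\sum_{k>0}(q_kw^k+p_kw^{-k})$ in the cohomology of $M$. There is one sequence of Hamiltonians for each class $\gamma$ with $\ell\cup\gamma=0$. In genus $0$ they are given by the following formula of Bourgeois, where $[w^0]$ denotes the constant term and $z^\beta$ are the Novikov variables.

\begin{theorem}[\cite{B,EGH,E}]
Let $\theta_{\gamma,d}$ be the genus $0$ Gromov--Witten potential of $M$ with one descendant insertion $\tau_d(\gamma)$. Then
$$\Ih_{\gamma,d}=[w^0]\ \theta_{\gamma,d}\big(u(w);\,z^\beta w^{\ell\cdot\beta}\big).$$
\end{theorem}

In higher genus a curve in $M$ lifts to $\mathbb R\times V$ only if an Abel--Jacobi condition holds. For the trivial bundle this leads to the quantum double ramification hierarchy of Buryak and Rossi \cite{BR,BR2}, whose densities $G_{\gamma,d}$ are differential polynomials. For general $L$ the relevant cycles were computed as graph sums in \cite{JPPZ2,BHPSS}. Our first result, Theorem \ref{shift}, is that the hierarchy of the trivial bundle already contains all the others. With $\del=w\,d/dw$, the Hamiltonians of $V$ in all genera are
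$$\IH_{\gamma,d}=[w^0]\ G_{\gamma,d}\big(u,\ \del u+\ell,\ \del^2u,\ldots;\,z^\beta w^{\ell\cdot\beta}\big).$$

Our main result, Theorem \ref{main}, decides when these Hamiltonians are complete. The Nijenhuis operator of $V$ is $N=(\ell+\del u)*\del^{-1}$, where $*$ is the quantum product. We show that the vector fields of contact homology form a free module of finite rank over the power series in $N$, and that the primary vector fields are part of a basis. The classical system is complete if and only if they are a whole basis, and the same holds for the quantum system. The condition is equivalent to the nondegeneracy of a bilinear form $B$ on $\ker\ell$. For $L$ ample,
$$B(\gamma,\gamma')=\int_Mq_1\cup\gamma\cup\gamma'+\sum_{\ell\cdot\beta=1}\ \sum_{n\ge0}\frac{z^\beta}{n!}\langle\gamma,\gamma',t,\ldots,t\rangle_{0,n+2,\beta}.$$
Integrability in all genera is thus decided by rational curves of degree one. When $B$ is degenerate, whole infinite sequences of Hamiltonians are missing, and there are conserved quantities which do not commute with each other.

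It follows that the system of $S^1\times M$ is always complete. So is the quantum double ramification hierarchy of every cohomological field theory with unit (Corollary \ref{trivial}). For contact manifolds, on the other hand, the answer to the integrability problem is in general negative (Theorem \ref{contact}). Completeness forces $M$ to be covered by lines of anticanonical degree at least $\frac12\dim M+1$. We give several infinite families of complete systems and classify the complete ones for $\dim V\le7$.

Some positive results were known. Dubrovin and Zhang \cite{DZ} proved a completeness theorem for the local conservation laws of the principal hierarchy of a semisimple Frobenius manifold. For $V=S^1$ the quantum Hamiltonians are diagonalized by Schur functions \cite{D}. The triangular correspondences between descendant and relative invariants in \cite{MP,HLR} are close to completeness for trivial bundles and spheres. Quantum multiplication by $\ell$ also appears in the Floer theory of circle bundles \cite{AK} and in the study of varieties with small dual \cite{BJ}. We do not know of an earlier criterion for completeness.

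We do not treat general contact manifolds. We work with the algebro-geometric definition of SFT, so that no transversality assumption is needed; see Remark \ref{scope}, which also explains our convention on odd cohomology.

\section{Notions from the symplectic field theory of circle bundles}

\subsection{The phase space}
Let $M$ be a connected smooth complex projective variety of dimension $m$, and let $L$, $\ell$, $V$ be as above. Put $H=H^{\mathrm{even}}(M,\IQ)$, with Poincar\'e pairing $(\cdot,\cdot)$, a homogeneous basis $e_\alpha$ and inverse pairing matrix $\eta^{\alpha\mu}$. We write $\ker\ell\subset H$ for the kernel of cup product with $\ell$, and $\kappa$ for its dimension. By the Gysin sequence, $\ker\ell$ consists of the fibre integrals of the odd classes of $V$.

The Reeb orbits of multiplicity $k\ge1$ form a copy of $M$. They give $H$-valued variables $p_k=p_k^\alpha e_\alpha$ and $q_k=q_k^\alpha e_\alpha$, which we say have weight $k$. Together with a parameter $t\in H$ we collect them in
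$$u(w)=\sum_{a\in\IZ}v_aw^a,\qquad v_k=q_k,\quad v_0=t,\quad v_{-k}=p_k.$$
Let $R$ be the ring of power series in $t$ and in the monomials $z^\beta$, for effective $\beta\in H_2(M,\IZ)/\text{torsion}$. It is a domain. The Weyl algebra is $\WW=R[q][[p,\hbar]]$, where the $p$-variables are written on the right and act by
$$p^\alpha_k=\hbar\,k\,\eta^{\alpha\mu}\frac{\del}{\del q^\mu_k}.$$
The Poisson algebra is $\PP=\WW/\hbar\WW$, with bracket induced by $\hbar^{-1}[\cdot,\cdot]$.

\subsection{Double ramification cycles}
Let $\pi:C\to S$ be a family of prestable curves of genus $g$, and $\cL$ a line bundle of degree $0$ on the fibres. In \cite{BHPSS} a class $\DR(\cL)$ of codimension $g$ is constructed in the operational Chow ring of $S$. We use the following properties from that paper.

The class commutes with base change. It does not change if $\cL$ is pulled back along a contraction of rational components, or twisted by one side of a separating node. For $\cL=\cO(\sum a_i\sigma_i)$, where $\sigma_i$ are the marked points, it is the pull-back of the usual double ramification cycle on $\CM_{g,n}$. On the space of stable maps $f:C\to M$, the cap product of $\DR(f^*L(\sum a_i\sigma_i))$ with the virtual class is the push-forward of the virtual class of rubber maps to $\IP(L\oplus\cO)$ with contact orders given by the $a_i$.

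We also need Pixton's formula. Let $\Gamma$ be a connected graph with first Betti number $h^1$, and $D$ an integer function on its vertices with sum zero. A \emph{weighting} $\omega$ modulo $r$ is a $\IZ/r$-valued flow on $\Gamma$ with divergence $D$. Let $F$ be the even function on $\IZ/r$ with $F(x)=x(r-x)$ for $0\le x\le r$. For any exponents $k_e\ge0$ the following holds.
\begin{equation}\label{poly}
\parbox{0.85\textwidth}{For large $r$, the sum $\sum_\omega\prod_eF(\omega_e)^{k_e}$ is a polynomial in $r$ divisible by $r^{h^1}$. Its coefficient of $r^{h^1}$ is a polynomial in $D$.}
\end{equation}
The first assertion is in \cite[Appendix A]{JPPZ1}. The second is due to Pixton and Zagier \cite{P}, see also \cite{S}. Introduce edge lengths $\lambda_e$ and put
$$W_\Gamma(D)=[r^{h^1}]\ \sum_\omega\exp\Big(\frac12\sum_eF(\omega_e)\lambda_e\Big).$$
Setting $\lambda_e=0$ corresponds to contracting $e$. Taking for $D$ the multidegree of $\cL$, we therefore obtain in each degree a piecewise polynomial $W(\cL)$ on $S$.

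A piecewise polynomial $W=(W_\Gamma)$ has a class
$$\Phi(W)=\sum_\Gamma\frac1{|\Aut\Gamma|}\,j_{\Gamma*}W_\Gamma^\circ .$$
Here $j_\Gamma:S_\Gamma\to S$ is the boundary stratum of $\Gamma$. To form $W^\circ_\Gamma$, take the part of $W_\Gamma$ divisible by $\prod\lambda_e$, divide by this product, and replace $\lambda_e$ by the first Chern class of the line bundle smoothing the node $e$. The map $\Phi$ identifies piecewise polynomials with the Chow ring of the Artin fan \cite{MPS}. In particular, the piecewise polynomial of a combination of such strata can be computed locally, by assigning to each branch of the boundary its variable $\lambda_e$. The main formula of \cite{BHPSS}, written as in \cite{HMPPS}, is
\begin{equation}\label{pixton}
\DR(\cL)=\Big[\exp\big(-\tfrac12\pi_*(c_1(\cL)^2)\big)\,\Phi(W(\cL))\Big]_{\mathrm{codim}\ g}.
\end{equation}
Only graphs with at most $g$ edges contribute. Hence $\DR(\bigotimes\cL_i^{a_i})$ is a polynomial in the $a_i$, whose degree is bounded in terms of $g$ alone.

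\subsection{Descendant Hamiltonians and completeness}
For $\gamma\in H$ and $d\ge0$ define
$$\IH_{\gamma,d}=\sum_{g,n,\beta}\frac{\hbar^gz^\beta}{n!}\sum_{a}\int_{[\CM_{g,n+1}(M,\beta)]^{\mathrm{vir}}}\DR\Big(f^*L\big({\textstyle\sum_{i=1}^n}a_i\sigma_i\big)\Big)\,\psi_0^d\,\ev_0^*\gamma\prod_{i=1}^n\ev_i^*v_{a_i},$$
where $a\in\IZ^n$ satisfies $\sum a_i+\ell\cdot\beta=0$. Since $L$ is nef, the $q$-weight of each monomial is at most its $p$-weight. So $\IH_{\gamma,d}$ lies in $\WW$, and its value at $p=0$ lies in $R[[\hbar]]$. We write $\Ih_{\gamma,d}\in\PP$ for its classical limit.

The master equation takes the following standard form (compare \cite{K}).

\begin{proposition}\label{commute}
The $\IH_{\gamma,d}$ with $\gamma\in\ker\ell$ commute.
\end{proposition}
\begin{proof}
Let $Z=\IP(L\oplus\cO)$, with sections $D_0$ and $D_\infty$. Consider the disconnected invariants of $Z$ relative to $D_0\cup D_\infty$, with any number of insertions of $t$ and a fixed list of other insertions. They define an operator on polynomials in $q$. The degeneration formula \cite{Li} for $Z\rightsquigarrow Z\cup Z$ expresses it as a composition of two such operators.

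We use two facts from rubber calculus \cite[\S1]{MP}. A connected component whose insertions all come from $M$ contributes only if it is an unmarked trivial cylinder. An insertion of $[D_0]$ or $[D_\infty]$ at a marked point converts an invariant of $Z$ into a rubber invariant. So the operator with the single extra insertion $\tau_d(\gamma[D_0])$ is $\hbar^{-1}\IH_{\gamma,d}$.

Since $[D_0]-[D_\infty]=\pm\ell$, we have $\gamma[D_0]=\gamma[D_\infty]$ for $\gamma\in\ker\ell$. Such an insertion can therefore be sent to either component of $Z\cup Z$. The operator with two such insertions is thus the product of the two Hamiltonians, divided by $\hbar^2$, in either order.
\end{proof}

In finite dimensions, commuting functions satisfy Liouville's condition if and only if the functions that commute with them near a generic point also commute with each other. We take this as the definition. Let $K$ be the fraction field of $R[c]$, where $c=(c_k^\alpha)$ are new indeterminates, and put
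$$\cO_n=K[[\,q_k^\alpha-c_k^\alpha:\ k\le n\,]],\quad\cO_\infty=\bigcup_n\cO_n,\quad\widehat\PP=\cO_\infty[[p]],\quad\widehat\WW=\cO_\infty[[p,\hbar]].$$
These are the completions at the generic point $q=c$. They contain $\PP$ and $\WW$, and $\cO_\infty$ contains the fraction field $\IF$ of $R[q]$.

\begin{definition}
The classical system of $V$ is \emph{complete} if the centralizer of the $\Ih_{\gamma,d}$, for $\gamma\in\ker\ell$ and $d\ge0$, is a Poisson commutative subalgebra of $\widehat\PP$. The quantum system is \emph{complete} if the centralizer of the $\IH_{\gamma,d}$ in $\widehat\WW$ is commutative.
\end{definition}

\begin{remark}\label{scope}
We take the rubber integrals above as the definition of the SFT of $V$, and make no comparison with an analytic construction. As in the circle bundle example of \cite{R}, we use only the even cohomology of $M$. Every statement about products in $\WW$, including Proposition \ref{commute}, assumes $H^{\mathrm{odd}}(M)=0$. The classical statements and Theorem \ref{shift} hold for every $M$. Indeed, in genus $0$ the degeneration formula involves a single node, at which no odd class can occur when all the insertions are even.
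\end{remark}

\section{Bourgeois' formula in all genera}

The idea is to treat $f^*L$ as a distribution of marked points of infinitesimal weight. The difficulty is that these points can run into nodes. We show that nodes contribute nothing to first order.

\subsection{Moving a point along an edge}
Fix $\Gamma$, $D$ and a vertex $v_0$. For a point $y$ of the metric graph $\Gamma$ put
$$\phi_\Gamma(y)=\del_b\big|_{b=0}\,W\big(D+b(y-v_0)\big).$$
If $y$ lies inside an edge $e$, we subdivide $e$ at $y$ into edges of lengths $\lambda_1$ and $\lambda_2$, with $\lambda_1+\lambda_2=\lambda_e$.

\begin{lemma}\label{affine}
The function $\phi_\Gamma$ is affine along each edge: $(\del_{\lambda_1}-\del_{\lambda_2})^2\phi_\Gamma=0$.
\end{lemma}
\begin{proof}
Orient $e$ so that a weighting takes values $x$ and $x+b$ on its two halves, and put $\Delta=F(x+b)-F(x)$. The operator $(\del_{\lambda_1}-\del_{\lambda_2})^2$ inserts $\Delta^2/4$ into the sum defining $W$. So let $\Pi=\prod F(\omega_{e'})^{k_{e'}}$ be any monomial on the subdivided graph. By \eqref{poly},
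$$\Psi(b)=[r^{h^1}]\ \sum_\omega\Delta^2\,\Pi$$
is a polynomial in $b$. We must show that it is divisible by $b^2$.

If $e$ is separating, $x$ is the residue of an integer $x_0$ which depends affinely on $b$ and not on $r$ or $\omega$. Then $\Delta$ is a polynomial in $r$ with constant term $x_0^2-(x_0+b)^2$, which is divisible by $b$. The claim follows from \eqref{poly}.

Suppose that $e$ is not separating, and let $r\gg b>0$. A direct computation gives
$$\Delta=\begin{cases}b\,(r-2x-b)&\text{if }0\le x<r-b,\\(b-2j)(r-b)&\text{if }x=r-j,\ 1\le j\le b.\end{cases}$$
Let $\Sigma_j(r)$ be the sum of $\Pi$ over the weightings with $x=r-j$. Then
\begin{equation}\label{congruence}
\sum_\omega\Delta^2\,\Pi\ \equiv\ (r^2-2rb)\sum_{j=1}^b(b-2j)^2\,\Sigma_j(r)\pmod{b^2}.
\end{equation}
Now $\Sigma_j$ is a product of powers of $F(j)$ and $F(b-j)$ with a sum of type \eqref{poly} for the connected graph $\Gamma\setminus e$. The divergence in that sum is affine in $(j,b)$. Hence $\Sigma_j$ is a polynomial in $r$ divisible by $r^{h^1-1}$, and its coefficient $\varepsilon(j,b)$ of $r^{h^1-1}$ is a polynomial in $(j,b)$.

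Divide the difference of the two sides of \eqref{congruence} by $b^2$. The result is an integer-valued polynomial in $r$, whose degree has a bound $n$ independent of $b$. Its coefficients therefore lie in $\frac1{n!}\IZ$. Taking the coefficient of $r^{h^1}$, we find
$$\frac1{b^2}\Big(\Psi(b)+2b\sum_{j=1}^b(b-2j)^2\varepsilon(j,b)\Big)\in\frac1{n!}\IZ\qquad\text{for all }b\ge1.$$
The sum over $j$ is a polynomial in $b$ vanishing at $b=0$. So $\Psi(b)/b^2$ has bounded denominators. The same is then true of its polar part at $b=0$. This polar part tends to zero as $b\to\infty$, so it vanishes.
\end{proof}

\subsection{The derivative of the double ramification cycle}
Let $\pi:C\to S$ have a section $\sigma_0$ in its smooth locus. Let $C'\to C$ be the family obtained from $C\times_SC\to C$ by inserting a rational bridge where the diagonal meets a node. The diagonal lifts to a section $\sigma$ in the smooth locus of $C'$. For $\cL$ of degree $0$, put $\cL_b=\cL(b(\sigma-\sigma_0))$ on $C'$, so that $\DR(\cL_b)$ is a class on $C$.

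\begin{proposition}\label{derivative}
For every line bundle $\cN$ of degree $0$ on $C$,
$$\del_s\big|_{s=0}\DR(\cL\otimes\cN^s)=\pi_*\Big(c_1(\cN)\cdot\del_b\big|_{b=0}\DR(\cL_b)\Big).$$
\end{proposition}
\begin{proof}
We may take for $S$ the smooth stack of all $(C,\sigma_0,\cL,\cN)$. Then $C$ is smooth, and the preimage of the boundary has normal crossings. Its branches at a point are the nodes of the corresponding fibre of $C'$. We differentiate the two factors in \eqref{pixton}. At $b=0$ both are pulled back from $S$, since subdividing an edge at a vertex of divergence zero does not change $W$.

The $b$-derivative at $0$ of the push-forward of $c_1(\cL_b)^2$ to $C$ is $2(c_1(\cL)-\pi^*\sigma_0^*c_1(\cL))$. Multiply by $c_1(\cN)$ and apply $\pi_*$. Since $\deg\cN=0$, we get $2\pi_*(c_1(\cL)c_1(\cN))$. This is the $s$-derivative at $0$ of $\pi_*(c_1(\cL\otimes\cN^s)^2)$, as required.

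The $b$-derivative of the second factor is $\Phi(\phi)$, where $\phi=(\phi_\Gamma)$ is viewed as a piecewise polynomial on $C$ and $v_0$ is the vertex carrying $\sigma_0$. For a vertex $v$ of $\Gamma$, let $\pi_v:C_v\to S_\Gamma$ be the curve of that vertex and $j_{\Gamma,v}:C_v\to C$ the natural map. We claim that
\begin{equation}\label{vertical}
\Phi(\phi)=\sum_\Gamma\frac1{|\Aut\Gamma|}\sum_v(j_{\Gamma,v})_*\,\pi_v^*\,\phi_\Gamma(v)^\circ .
\end{equation}
We compute the piecewise polynomial of the right-hand side. At a smooth point of a fibre, lying on the component $v$, the branches of the strata correspond to sets $E$ of nodes. The branch $E$ contributes the monomials of $\phi(v)$ which involve exactly the variables $\lambda_e$ with $e\in E$. The total is $\phi(v)$.

At a node $e$, the two branches of the fibre have variables $\lambda_1$ and $\lambda_2$, and $\lambda_e$ pulls back to $\lambda_1+\lambda_2$. Each term is a function pulled back from $S$, multiplied by $1$, $\lambda_1$ or $\lambda_2$. So the right-hand side is affine along $e$. By Lemma \ref{affine} so is $\phi$, and the two agree at the ends of $e$. This proves \eqref{vertical}.

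The projection formula now gives
$$\pi_*\big(c_1(\cN)\,\Phi(\phi)\big)=\Phi\Big(\sum_v\deg_v(\cN)\,\phi(v)\Big).$$
By the chain rule this is the $s$-derivative at $0$ of $\Phi(W(\cL\otimes\cN^s))$.
\end{proof}

\subsection{The Hamiltonians of a circle bundle}
On $\CM_{g,n+1}(M,\beta)$ put $\cL_a=\cO(\sum a_i(\sigma_i-\sigma_0))$, and expand $\DR(\cL_a)=\sum_kD_k\,a_1^{k_1}\cdots a_n^{k_n}$. For $H$-valued variables $u_0,u_1,\ldots$ define
$$G_{\gamma,d}(u_0,u_1,\ldots;z^\beta)=\sum_{g,n,\beta}\frac{\hbar^gz^\beta}{n!}\sum_k\int_{[\CM_{g,n+1}(M,\beta)]^{\mathrm{vir}}}D_k\,\psi_0^d\,\ev_0^*\gamma\prod_{i=1}^n\ev_i^*u_{k_i}.$$
In each genus this is a polynomial in $u_1,u_2,\ldots$, and it does not involve $L$. These are the densities of the quantum double ramification hierarchy of \cite{BR} at zero dispersion, written with descendants in place of ancestors.

\begin{theorem}\label{shift}
For all $\gamma\in H$ and $d\ge0$,
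$$\IH_{\gamma,d}=[w^0]\ G_{\gamma,d}\big(u,\ \del u+\ell,\ \del^2u,\ldots;\,z^\beta w^{\ell\cdot\beta}\big).$$
\end{theorem}
\begin{proof}
Let $\cN=f^*L(-(\ell\cdot\beta)\sigma_0)$. Define $G^s$ in the same way as $G^0=G_{\gamma,d}$, with $\cL_a\otimes\cN^s$ in place of $\cL_a$. In each genus it is a polynomial in $s$. If $\sum a_i+\ell\cdot\beta=0$, then $\cL_a\otimes\cN=f^*L(\sum a_i\sigma_i)$. Hence
$$\IH_{\gamma,d}=[w^0]\ G^1(u,\del u,\del^2u,\ldots;z^\beta w^{\ell\cdot\beta}),$$
and it suffices to prove
\begin{equation}\label{transport}
\frac{\del G^s}{\del s}=\ell^\alpha\frac{\del G^s}{\del u_1^\alpha}.
\end{equation}
In genus $0$ we have $\DR=1$, and both sides vanish.

For $g\ge1$, apply Proposition \ref{derivative} to $\cL=\cL_a\otimes\cN^s$ on the universal curve $C=\CM_{g,n+2}(M,\beta)$. The virtual class of $C$ is the flat pull-back of that of $\CM_{g,n+1}(M,\beta)$. The universal curve over $C$ is obtained from $C'$ by adding a rational tail where $\sigma$ meets some $\sigma_i$. On it, $\cL_{(a,b)}\otimes\cN^s$ is the pull-back of $\cL_b$ twisted by these tails. Therefore
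$$\Xi:=\del_b\big|_{b=0}\DR(\cL_{(a,b)}\otimes\cN^s)=\del_b\big|_{b=0}\DR(\cL_b).$$
Over the divisor $[\sigma_0]\subset C$ the bundle $\cL_b$ does not depend on $b$, so $[\sigma_0]\cdot\Xi=0$. On $C$ we have $c_1(\cN)=\ev_{n+1}^*\ell-(\ell\cdot\beta)[\sigma_0]$ and $\psi_0=\pi^*\psi_0+[\sigma_0]$. It follows that
$$\psi_0^d\cdot\del_s\DR(\cL_a\otimes\cN^s)=\pi_*\big(\psi_0^d\cdot\ev_{n+1}^*\ell\cdot\Xi\big).$$
Integrating against the remaining insertions and summing gives \eqref{transport}.
\end{proof}

\section{$N$-recursion and the defect of contact homology}

\subsection{The Nijenhuis operator of a circle bundle}
Write $\lla\cdots\rra_\beta(u)=\sum_n\frac1{n!}\langle\cdots,u,\ldots,u\rangle_{0,\beta}$, with $n$ insertions of $u$. Let
$$\theta_{\gamma,d}=\sum_\beta z^\beta\lla\tau_d(\gamma)\rra_\beta=G_{\gamma,d}|_{\hbar=0}.$$
Put $\theta_{\gamma,-1}=(\gamma,u)$, and $\theta_{\gamma,d}=0$ for $d<-1$. Let $\nabla$ be the gradient for the Poincar\'e pairing, and $\del_a$ the derivative in the direction $a\in H$. The topological recursion relation and the divisor equation read
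\begin{equation}\label{trr}
\del_a\nabla\theta_{\gamma,d}=a*\nabla\theta_{\gamma,d-1},\qquad\del_\ell\nabla\theta_{\gamma,d}=D_\ell\nabla\theta_{\gamma,d}+\nabla\theta_{\ell\cup\gamma,d-1},
\end{equation}
where $D_\ell z^\beta=(\ell\cdot\beta)z^\beta$.

Contact homology lives on the space $\{p=0\}$. Its points are the arcs $u(w)=t+\sum_{k>0}q_kw^k$, and its rational vector fields form the space
$$T=w\,(H\otimes\IF)[[w]],$$
with the $w$-adic topology. The descendant vector fields are $X_{\gamma,d}=\{\Ih_{\gamma,d},\cdot\}|_{p=0}$.

To evaluate a function \emph{along the arc} means to substitute $u(w)$ for $u$ and $z^\beta w^{\ell\cdot\beta}$ for $z^\beta$. Since $L$ is nef, the result is a power series in $w$. With the quantum product evaluated along the arc, define
$$A=(\ell+\del u)*,\qquad N=A\circ\del^{-1}:T\to T.$$
By the divisor equation, $A|_{w=0}$ is cup product with $\ell$. Let $s_{\gamma,d}(w)$ be $\nabla\theta_{\gamma,d}$ evaluated along the arc. The operator $N$ has the two properties described in \cite{R}.

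\begin{theorem}\label{recursion}
The Nijenhuis torsion of $N$ vanishes. For $\gamma\in\ker\ell$ and $d\ge0$ we have $s_{\gamma,d}(0)\in\ker\ell\otimes R$, and
$$X_{\gamma,0}=A\gamma,\qquad X_{\gamma,d+1}=NX_{\gamma,d}+X_{s_{\gamma,d}(0),\,0}.$$
\end{theorem}
\begin{proof}
The part of $\Ih_{\gamma,d}$ linear in $p$ is $\sum_k(p_k,[w^k]s_{\gamma,d})$, so $X_{\gamma,d}=\del s_{\gamma,d}$. Since $\ell\cup\gamma=0$, equations \eqref{trr} give
\begin{equation}\label{ode}
\del s_{\gamma,d}=A\,s_{\gamma,d-1}.
\end{equation}
The constant term of this equation shows that $\ell\cup s_{\gamma,d-1}(0)=0$. The recursion follows from $s_{\gamma,d}=s_{\gamma,d}(0)+\del^{-1}X_{\gamma,d}$.

For the torsion, take constant vector fields $\xi=\del\varphi$ and $\xi'=\del\varphi'$, with $\varphi,\varphi'\in T$. Write $N_\xi$ for the derivative of $N$ along $\xi$. By the symmetry of the fourth derivatives of the potential and the divisor equation, the derivative of $A$ along $\xi$ is $\del(\xi*)$. Hence $N_\xi\xi'=\del(\xi*\varphi')-\xi*\xi'$. As $*$ is commutative and associative,
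$$N_{N\xi}\xi'-N_{N\xi'}\xi=A(\xi*\varphi'-\xi'*\varphi)=N(N_\xi\xi'-N_{\xi'}\xi).$$
This is the vanishing of the torsion.
\end{proof}

\begin{example}
For $M$ a point, $N(w^k)=\sum_{l>k}\frac{l-k}k\,q_{l-k}w^l$. This is the operator computed for $V=S^1$ in \cite{R}.
\end{example}

\subsection{The defect}
Define a symmetric bilinear form on $\ker\ell$, with values in $R[q_1]$, by
$$B(\gamma,\gamma')=\sum_{\ell\cdot\beta=0}z^\beta\lla q_1,\gamma,\gamma'\rra_\beta(t)+\sum_{\ell\cdot\beta=1}z^\beta\lla\gamma,\gamma'\rra_\beta(t).$$
By the divisor equation it is the coefficient of $w$ in $(A\gamma,\gamma')$. The radical of the form $(A\,\cdot,\cdot)$ at $w=0$ is $\ker\ell$. Therefore
\begin{equation}\label{det}
\det A=\mathrm{const}\cdot w^\kappa\det B+O(w^{\kappa+1}),
\end{equation}
with a nonzero rational constant.

\begin{theorem}\label{free}
The order $\nu$ of $\det A$ at $w=0$ satisfies $\kappa\le\nu\le\dim H$, and $\nu=\kappa$ if and only if $\det B\ne0$. Let $\gamma_1,\ldots,\gamma_\kappa$ be a basis of $\ker\ell$. Then there are $E_1,\ldots,E_\nu\in T$, with $E_i=X_{\gamma_i,0}$ for $i\le\kappa$, such that each $\xi\in T$ has a unique expansion
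$$\xi=\sum_{i=1}^\nu\sum_{d\ge0}\alpha_{i,d}(\xi)\,N^dE_i,\qquad\alpha_{i,d}(\xi)\in\IF.$$
Each $\alpha_{i,d}$ depends on only finitely many coefficients of $\xi$.
\end{theorem}
\begin{proof}
Let $q_1^0$ be the component of $q_1$ along the unit. The quantum product does not depend on it, so $A=q_1^0w+A'$ with $A'$ independent of $q_1^0$. Thus $\det A$ contains the monomial $(q_1^0w)^{\dim H}$, and $\nu\le\dim H$. The rest of the first sentence follows from \eqref{det}.

Since $\del$ is bijective on $T$, the operator $N$ is injective, and $T/NT=T/AT$ has dimension $\nu$. The map $\gamma\mapsto A\gamma$ from $\ker\ell\otimes\IF$ to $T/AT$ is injective. Indeed, if $A\gamma=A\xi$ with $\xi\in T$, then $\gamma=\xi$, and so $\gamma=0$. We can therefore complete the $X_{\gamma_i,0}$ to elements $E_1,\ldots,E_\nu$ giving a basis of $T/NT$.

Each $\xi$ is now uniquely of the form $\sum\alpha_iE_i+N\xi'$, and we iterate. On $w^{k-1}T/w^kT$ the operator $N$ acts as the nilpotent operator $\ell/k$. Hence $N^dT\to0$, and the expansion converges. Finally, $N(w^kT)=Aw^kT$ contains $w^{k+\nu}T$. So $\alpha_{i,d}$, which vanishes on $N^{d+1}T$, vanishes on $w^{(d+1)\nu}T$.
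\end{proof}

We call $\delta=\nu-\kappa$ the \emph{defect} of $V$. By Theorem \ref{recursion}, the $X_{\gamma,d}$ span the same space as the $N^dE_i$ with $i\le\kappa$. Thus exactly $\delta$ infinite sequences of vector fields are missing.

\begin{example}
If $M$ contains no rational curves, $*$ is the cup product. Then $\det A=(\del u^0)^{\dim H}$, where $u^0$ is the component of $u$ along the unit. So $\delta$ is the rank of cup product with $\ell$.
\end{example}

\begin{example}
Let $(M,L)=(\IP^m,\cO(k))$ with $m,k\ge1$, so that $V$ is the lens space $S^{2m+1}/\IZ_k$. Then $\det A\equiv(\del u^0)^{m+1}$ modulo $w^k$. At $t=q=0$, the determinant has order exactly $k$. Hence $\delta=\min(k-1,m)$.
\end{example}

\section{Completeness in rational and full SFT}

\subsection{Action variables}
We first replace the Hamiltonians by triangular combinations which tend to zero. By Theorem \ref{recursion},
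$$S(\zeta)\gamma=\sum_{d\ge-1}s_{\gamma,d}(0)\,\zeta^{d+1}$$
defines a power series of endomorphisms of $\ker\ell\otimes R$, with $S(0)=1$. Write $S(\zeta)^{-1}=\sum C_j\zeta^j$. Put $G_{\gamma,-1}=(\gamma,u_0)$ and $\IH_{\gamma,-1}=(\gamma,t)$, and define
$$\II_{\gamma,d}=\sum_{j=0}^{d+1}\Big(\IH_{C_j\gamma,\,d-j}-\IH_{C_j\gamma,\,d-j}\big|_{p=0}\Big),\qquad\gamma\in\ker\ell,\quad d\ge0.$$
These have the same centralizer as the $\IH_{\gamma,d}$. From now on we give $\hbar$ and every $p$-variable degree $1$, and every $q$-variable degree $0$.

\begin{lemma}\label{action}
The lowest term of $\II_{\gamma,d}$ has degree $1$ and equals $\hbar\,N^dX_{\gamma,0}$. Each monomial in $p$ and $\hbar$ occurs in $\II_{\gamma,d}$ for only finitely many $d$.
\end{lemma}
\begin{proof}
Put $s'_d=\sum_js_{C_j\gamma,d-j}$. Then $s'_{-1}=\gamma$, and $s'_d(0)=0$ for $d\ge0$. By \eqref{ode}, $\del s'_d=As'_{d-1}$. Hence $\del s'_d=N^dA\gamma$. This proves the first claim, and shows that $s'_d\to0$ in the $w$-adic topology.

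For the second claim, fix $g$ and a partial derivative of positive order in the variables $u^\alpha_k$. We show that, applied to the genus $g$ part of $G_{\gamma,d}$, it gives an expression
\begin{equation}\label{finite}
\sum_{j=0}^J\big(P_j(u_0,u_1,\ldots),\ \nabla\theta_{\gamma,d-j}(u_0)\big),
\end{equation}
where $J$ and the $H$-valued differential polynomials $P_j$ do not depend on $\gamma$ or $d$. By \eqref{trr}, such expressions are preserved by differentiation. This settles the case $g=0$.

For $g\ge1$, the genus $g$ part of $G_{\gamma,d}$ is itself of this form. Indeed, only finitely many monomials $u_{k_1}\cdots u_{k_n}$ with all $k_i\ge1$ can occur, by the degree bound following \eqref{pixton}. The coefficient of such a monomial is a correlator with any number of insertions of $u_0$, and with a class pulled back from $\CM_{g,n+1}$. Let $\bar\psi_0$ be the pull-back of the cotangent class of $\CM_{g,n+1}$. By the comparison of descendants and ancestors \cite{KM}, in such a correlator we may replace
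$$\psi_0^d\,\ev_0^*\gamma\qquad\text{by}\qquad\sum_{j\ge0}\bar\psi_0^{\,j}\,\ev_0^*\nabla\theta_{\gamma,d-j-1}(u_0).$$
Since $\bar\psi_0^{\,j}=0$ for $j>3g-2+n$, we obtain \eqref{finite}.

Now expand the formula of Theorem \ref{shift} in $p$. The coefficient of $\hbar^gp_{k_1}\cdots p_{k_n}$ in $\II_{\gamma,d}$ is the coefficient of $w^{k_1+\cdots+k_n}$ in a sum $\sum_{j=0}^J(Q_j(w),s'_{d-j})$. Here $J$ and the power series $Q_j$ do not depend on $d$. As $s'_d\to0$, this coefficient vanishes for large $d$.
\end{proof}

We index the pairs $(\gamma_i,d)$, for $i\le\kappa$, by a single letter $i\in I$. We write $\II_i$ for the corresponding Hamiltonian and $\hbar Y_i$ for its lowest term. The vector fields $Y_i$ commute and preserve each $\cO_n$. Only finitely many of them act nontrivially on a given $\cO_n$.

\begin{lemma}\label{angles}
There are $x_i,y_j\in\cO_\infty$, vanishing at $q=c$ and with independent differentials there, such that each $\cO_n$ lies in the ring of power series in finitely many of them, and $Y_i=\del/\del x_i$. There are no coordinates $y_j$ if and only if $\delta=0$.
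\end{lemma}
\begin{proof}
The coefficients of the $Y_i$ lie in the subfield $\IF$ of $\cO_\infty$. So on $\cO_n$ they span a distribution of constant rank, which is involutive. By the formal Frobenius theorem, its first integrals form a ring $\cO_n^Y$ of power series in part of a coordinate system. We choose these coordinates compatibly as $n$ grows, and call them $y_j$. There are none exactly when the $Y_i$ span $T/w^nT$ for all $n$. By Theorem \ref{free} this means $\delta=0$.

By the same theorem, the coefficient of $Y_i$ in the expansion of a vector field is a one-form $\alpha_i$ defined over some $\cO_n$. It satisfies $\alpha_i(Y_{i'})=\delta_{ii'}$. As the $Y_i$ commute, $\alpha_i$ is closed along the leaves. The Poincar\'e lemma gives $x_i\in\cO_n$, vanishing at $c$, with $Y_{i'}x_i=\delta_{ii'}$. These equations also show that the differentials of the $x_i$ and $y_j$ are independent.

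For $\varphi\in\cO_n$ put $\Pi\varphi=\sum_k\frac{(-x)^k}{k!}Y^k\varphi$. Here the multi-index $k$ involves only the finitely many $Y_i$ acting on $\cO_n$. Then $\Pi\varphi\in\cO^Y_{n'}$, for some $n'$ depending only on $n$. Taylor's formula $\varphi=\sum_k\frac{x^k}{k!}\Pi(Y^k\varphi)$ completes the proof.
\end{proof}

\subsection{The criterion}
Recall from Remark \ref{scope} that the quantum statements assume $H^{\mathrm{odd}}(M)=0$.

\begin{theorem}\label{main}
The following conditions are equivalent.
\begin{enumerate}
\item The form $B$ is nondegenerate, that is, $\det B\ne0$.
\item The vector fields $N^dX_{\gamma,0}$, for $\gamma\in\ker\ell$ and $d\ge0$, span a dense subspace of $T$.
\item The classical system of $V$ is complete.
\item The quantum system of $V$ is complete.
\end{enumerate}
If they hold, the centralizer of the Hamiltonians in $\widehat\WW$ consists of the power series in the $\II_i$ and $\hbar$ with coefficients in $K$, and likewise in $\widehat\PP$. Moreover, let $\mathcal F_n$ be the space of polynomials in $q$ of weight at most $n$ over $K((\hbar))$. Then the Hamiltonians generate a maximal commutative subalgebra of $\operatorname{End}\mathcal F_n$, of dimension $\dim\mathcal F_n$.
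\end{theorem}
\begin{proof}
By Theorem \ref{free}, both (1) and (2) mean that $\delta=0$.

Let $\cD_e$ be the space of possibly infinite sums $\sum_{|k|\le e}a_k\,(\del/\del q)^k$ with $a_k\in\cO_\infty$. Such a sum acts on $\cO_\infty$, and on each $\cO_n$ it is a finite sum. The decompositions by degree are
$$\widehat\WW=\prod_{e\ge0}\hbar^e\cD_e,\qquad\widehat\PP=\prod_{e\ge0}\cD_e/\cD_{e-1}.$$
We argue in $\widehat\WW$. The argument in $\widehat\PP$ is the same, with Poisson brackets in place of commutators.

By Lemma \ref{angles}, $\cD_e$ has the same description in the coordinates $(x,y)$. The derivations $\Delta_i=\hbar^{-1}[\II_i,\cdot]$ commute and do not lower the degree. Their degree-preserving part is $[Y_i,\cdot]$, which applies $\del/\del x_i$ to each coefficient of an operator. By Lemma \ref{action}, $\II_i\to0$: for given $e$ and $n$, the degree $e$ part of $\II_i$ annihilates $\cO_n$ for almost all $i$. It follows that $\Delta_iP\to0$ for every $P\in\widehat\WW$, and that every power series in the $\II_i$ and $\hbar$ converges.

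Suppose that $\delta=0$ and that $P$ commutes with all $\II_i$. There are no coordinates $y_j$, so the lowest term of $P$ has constant coefficients. Write it as $\hbar^e\sum a_k(\del/\del x)^k$. Subtracting $\sum a_k\hbar^{e-|k|}\II^k$ from $P$ gives an element of the centralizer of higher lowest degree. By induction, $P$ is a power series in the $\II_i$ and $\hbar$. In particular the centralizer is commutative.

Suppose that $\delta>0$. We claim that every homogeneous element $P_0$ whose coefficients do not depend on $x$ is the lowest term of an element of the centralizer. Assume inductively that $P$ has lowest term $P_0$, and that all $\Delta_iP$ start in degree at least $e>\deg P_0$. Let $Z_i$ be their parts of degree $e$. Since the $\Delta_i$ commute,
$$\frac{\del Z_{i'}}{\del x_i}=\frac{\del Z_i}{\del x_{i'}}$$
coefficient by coefficient. Since $Z_i\to0$, each monomial in $\del/\del x$ and $\del/\del y$ occurs in only finitely many $Z_i$. For each monomial we can therefore apply the Poincar\'e lemma in finitely many variables. We obtain $Z\in\hbar^e\cD_e$ with $\del Z/\del x_i=Z_i$ for all $i$. Replacing $P$ by $P-Z$ increases $e$, and the claim follows.

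Apply the claim to $\hbar\,\del/\del y_1$ and to $y_1$. This gives $P$ and $Q$ in the centralizer such that $\hbar^{-1}[P,Q]$ has lowest term $1$. So the system is not complete.

It remains to treat $\mathcal F_n$ when $\delta=0$. The Hamiltonians do not increase weight, so they preserve $\mathcal F_n$. On it, $\hbar^{-1}\II_i=Y_i+O(\hbar)$. The functionals $\varphi\mapsto(Y^k\varphi)(c)$ give all Taylor coefficients of $\varphi$ in the coordinates $x$, so they span $\mathcal F_n^*$. By Nakayama's lemma over $K[[\hbar]]$, evaluation at $c$ is a cyclic vector of $\mathcal F_n^*$ for the Hamiltonians. A commutative algebra of matrices with a cyclic vector is maximal commutative, and has the dimension of the underlying space.
\end{proof}

\begin{corollary}\label{trivial}
The system of $S^1\times M$ is complete. More generally, consider the quantum double ramification hierarchy \cite{BR} of any cohomological field theory with unit and even state space, with dispersion parameter $\epsilon$ and with the zero modes set to zero. Its centralizer in $\widehat\WW[[\epsilon]]$ consists of the power series in $\hbar$, $\epsilon$ and the Hamiltonians, taken without their constant terms.
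\end{corollary}
\begin{proof}
For $\ell=0$ we have $B(\gamma,\gamma')=(q_1*\gamma,\gamma')$. At $q_1=1$ this is the Poincar\'e pairing.

For a cohomological field theory take $R=\mathbb C$ and $\ell=t=0$. The Hamiltonians commute by \cite{BR}. For $\ell=0$, Section 3 uses only the topological recursion relation and the axioms of the quantum product. Here $S(\zeta)=1$. A given monomial in $p$, $\hbar$ and $\epsilon$ involves only finitely many spaces $\CM_{g,n}$, so it occurs for only finitely many $d$. Thus the proof of Theorem \ref{main} applies at $\epsilon=0$. Given an element of the centralizer, subtract the power series in the Hamiltonians which agrees with it modulo $\epsilon$, divide by $\epsilon$, and repeat.
\end{proof}

\subsection{Contact manifolds}
Now let $L$ be ample, so that $V$ is a contact manifold. The first term of $B$ is then $\int_Mq_1\cup\gamma\cup\gamma'$. Below, degrees of cohomology classes are complex degrees.

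\begin{theorem}\label{contact}
Let $L$ be ample and $m=\dim M\ge1$.
\begin{enumerate}
\item If the system of $V$ is complete, there is a class $\beta$ with
$$\ell\cdot\beta=1,\qquad c_1(M)\cdot\beta\ge\frac m2+1,$$
such that a rational curve of class $\beta$ passes through every point of $M$. In particular, the system is not complete if $M$ is not uniruled, or if $L$ is a proper power.
\item The system is complete in each of the following cases:
\begin{enumerate}
\item $M=\IP(E)\to Y$ is a projective bundle, $L=\cO(1)$ and $\operatorname{rk}E>\dim Y$;
\item $M$ is a quadric of even dimension and $L=\cO(1)$;
\item $c_1(M)=\iota\,\ell$ with $2\iota\ge m+2$, and $\ell$ is invertible in the small quantum cohomology of $M$ at $z=1$.
\end{enumerate}
\item If $\kappa=1$, for instance if $V$ is a rational homology sphere, the system is complete if and only if $(M,L)=(\IP^m,\cO(1))$, in which case $V$ is the standard sphere.
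\item If $\dim V\le7$, the system is complete if and only if $(M,L)$ is as in case (2a).
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The point class lies in $\ker\ell$. By hard Lefschetz, every class in $\ker\ell$ has degree at least $m/2$, so the first term of $B(\mathrm{pt},\cdot)$ vanishes. If $B$ is nondegenerate, there is therefore a nonzero invariant
$$\langle\mathrm{pt},\gamma,b_1,\ldots,b_n\rangle_{0,\beta},\qquad\ell\cdot\beta=1,\quad\gamma\in\ker\ell,$$
with homogeneous insertions. By the fundamental class axiom, $\deg b_i\ge1$. The dimension formula gives
\begin{equation}\label{dimension}
c_1(M)\cdot\beta=\deg\gamma+1+\sum(\deg b_i-1)\ \ge\ \deg\gamma+1.
\end{equation}
A genus $0$ stable map of class $\beta$ passes through each point. Its image is irreducible, because $\ell\cdot\beta=1$.

(2) It suffices to find one specialization of $t$, $q$ and $z$ at which $\det B\ne0$.

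In case (a), let $\pi:M\to Y$ be the projection and $\rho=\operatorname{rk}E\ge2$. Since $c_\rho(E)=0$, we have $H=H^{\mathrm{even}}(Y)[\ell]/(\ell\chi)$, where $\chi$ is monic of degree $\rho-1$ in $\ell$. So $\ker\ell=\chi\,H^{\mathrm{even}}(Y)$, and $\pi_*$ maps it isomorphically onto $H^{\mathrm{even}}(Y)$.

Let $\beta_0$ be the class of a line in a fibre. The space of two-pointed lines in the fibres is unobstructed and birational to $M\times_YM$. Hence
$$\langle\gamma,\gamma'\rangle_{0,\beta_0}=\int_Y\pi_*\gamma\cup\pi_*\gamma',$$
which is nondegenerate on $\ker\ell$. If effective classes of degree one add up to $\kappa\beta_0$, they are contracted by $\pi$, and so they all equal $\beta_0$. Thus at $t=q=0$ the coefficient of $z^{\kappa\beta_0}$ in $\det B$ is nonzero.

In case (b) we may assume $m\ge4$, since the quadric surface falls under (a). Then $\ker\ell$ is spanned by $\mathrm{pt}$ and the difference $\gamma$ of the two families of maximal linear subspaces. By \eqref{dimension}, $B(\mathrm{pt},\mathrm{pt})=0$. The lines through a point form a quadric of dimension $m-2$, on which $\gamma$ induces the difference of the two families. Hence $\langle\mathrm{pt},\gamma,\gamma\rangle_{0,\mathrm{line}}=\pm2$. So $B(\mathrm{pt},\gamma)$ has a nonzero term linear in $t$, and $\det B=-B(\mathrm{pt},\gamma)^2\ne0$.

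In case (c) put $t=q=0$ and $z=1$. Then $A$ is multiplication by $\ell$ in the small quantum ring $H[w^{\pm1}]$, which is graded with $\deg w=\iota$. The inverse of $\ell$ has degree $-1$. So it is a sum $\sum_jw^{-j}b_j$ with $\deg b_j=j\iota-1$. Since $2\iota-1>m$, only $j=1$ occurs. Thus $A^{-1}$ has at most a simple pole at $w=0$. The Smith normal form of $A$ then has $\kappa$ entries equal to $w$, and its other diagonal entries are units. By \eqref{det}, $\det B\ne0$.

For the last two parts we use Fujita's theorem \cite{Fu}. The divisor $K_M+mL$ is nef unless $(M,L)=(\IP^m,\cO(1))$. For $m\ge2$, the divisor $K_M+(m-1)L$ is nef unless $(M,L)$ is $(\IP^m,\cO(1))$, $(\IP^2,\cO(2))$, a quadric with $\cO(1)$, or a projective bundle over a smooth curve with $\cO(1)$.

(3) If $\kappa=1$ and the system is complete, then $\gamma=\mathrm{pt}$ in \eqref{dimension}. So $(K_M+mL)\cdot\beta<0$, and Fujita's theorem applies. The converse is (2a) with $Y$ a point.

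(4) The case $m=1$ follows from (3). For $m=2,3$, completeness and (1) give $(K_M+(m-1)L)\cdot\beta<0$. In Fujita's list, $(\IP^2,\cO(2))$ and the quadric threefold are excluded by (3). The remaining cases fall under (2a).
\end{proof}

\begin{example}
For $n\ge2$, the unit cotangent bundle of $S^n$ is the circle bundle of the hyperplane class over the quadric of dimension $n-1$. By (2b) and (3), its system is complete if and only if $n$ is odd.
\end{example}

\begin{example}
Let $M=\mathrm{Gr}(k,n)$ with its Pl\"ucker polarization, so that $\iota=n$ and $m=k(n-k)$. At $z=1$, the eigenvalues of $\ell*$ are the sums of $k$ distinct $n$-th roots of $(-1)^{k-1}$, see \cite{ST}. By (2c), the system is complete for $\mathrm{Gr}(2,n)$ with $n$ odd, and for $\mathrm{Gr}(3,7)$. By (1), it is not complete when $k(n-k)>2n-2$.
\end{example}

\end{document}
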